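# Exact Neutrino Spectra from the Anarchical See-Saw

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of lepton mixing range from discrete flavour symmetries to anarchy. For the anarchical see-saw, the published distributions of the three light masses come from simulations or from eleven-dimensional Monte Carlo integrals. We derive them analytically. For any heavy sector, the light masses of the complex see-saw have exactly the distribution of the singular values of a product of real Gaussian matrices. For a Gaussian Majorana matrix and any number $n\ge3$ of right-handed neutrinos, we obtain the distribution of each mass, of $|m_{ee}|$ and of the ratio $r$ of the two oscillation frequencies. For $n=3$ the lightest and heaviest masses are described by error functions and exponential integrals. The density of the lightest mass does not vanish at zero, contrary to a claim in the literature. For $n=2$ the distribution of $r$ is elementary, and the normal hierarchy has probability 0.968. We also give optimal bounds that hold for every heavy sector.

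## 1. Introduction

Both oscillation frequencies and two of the three mixing angles are now known at the per cent level. With the JUNO data included, the global fit of ref. [1] gives $\sin^2\theta_{12}\simeq0.304$ and $\sin^2\theta_{13}\simeq0.0224$. It favours the normal hierarchy by $\Delta\chi^2=5.0$ or $14.2$, depending on the atmospheric data used.

In his 2011 review, Altarelli [2] placed the viable models between two extremes: non-abelian discrete groups such as $A_4$, and anarchy [3,4], where the couplings are random. At the symmetric end, the mixing matrices fully fixed by a finite group have since been classified for Majorana neutrinos [5]. At the other end the mixing matrix follows the Haar measure [4], which is easy to compare with the data. The masses are much harder, because the see-saw formula combines two random matrices non-linearly.

The anarchical spectrum has mostly been studied numerically [4,6–9]; in particular, Heeck [6] varied the number of right-handed (RH) neutrinos. The closest analytic work is by Fortin, Giasson and Marleau [10,11] (see also [12]). For $N$ light and $N$ heavy neutrinos they wrote the joint density of the masses as an $N^2$-dimensional integral, and evaluated it in closed form for $N=1$. For $N=3$ they obtained the distribution of each mass by Monte Carlo integration in eleven dimensions.

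Here we compute the observable distributions exactly. Section 3 replaces the complex see-saw by an equivalent real model. Section 4 gives the distribution of $r$, Section 5 that of each mass, and Section 6 solves the case of two RH neutrinos. Section 7 applies the formulae to models with some flavour symmetry. To our knowledge these results are new; the known tools are credited where they are used.

## 2. Basic Formulae and Data

We call a matrix $A$ *Gaussian* if its density is proportional to $\exp(-{\rm tr}\,A^\dagger A)$ on the space under consideration (real, complex, or complex symmetric). The entries of a real Gaussian matrix thus have variance $1/2$.

For $N$ light and $n$ heavy neutrinos we write, in units of the see-saw scale,

$$m_\nu=X^TM^{-1}X+\xi Z .\tag{1}$$

The Dirac matrix $X$ is an $n\times N$ complex Gaussian matrix. The optional type II term contains a complex symmetric Gaussian matrix $Z$ and a constant $\xi\ge0$. The Majorana matrix $M$ is symmetric and invertible, and may be fixed or have any distribution. The three matrices are independent. By *standard anarchy* we mean that $M$ is also Gaussian and $\xi=0$. The normalization is then that of refs. [10,11].

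We label the masses in increasing order and define

$$y_i=\frac{m_i^2}{4},\qquad r=\frac{m_2^2-m_1^2}{m_3^2-m_1^2}.\tag{2}$$

The hierarchy is normal for $r<1/2$ and inverse for $r>1/2$. The data are given in Table 1.

| Quantity | Normal | Inverse |
|---|---|---|
| $\Delta m^2_{sun}\ (10^{-5}\,{\rm eV}^2)$ | $7.451^{+0.071}_{-0.069}$ | $7.438^{+0.072}_{-0.067}$ |
| $m_3^2-m_1^2\ (10^{-3}\,{\rm eV}^2)$ | $2.514\pm0.015$ | $2.526^{+0.017}_{-0.018}$ |
| $r$ | $0.0296$ | $0.971$ |

*Table 1. Mass splittings from ref. [1] (ATM-IC23 analysis), in the labelling of eq. (2).*

We need some standard facts on real symmetric $N\times N$ matrices [13]. Put $h=(N+1)/2$. For $C>0$,

$$\int_{W>0}(\det W)^{a-h}e^{-{\rm tr}\,CW}dW=\frac{\Gamma_N(a)}{(\det C)^{a}},\qquad \Gamma_N(a)=\pi^{N(N-1)/4}\prod_{j=0}^{N-1}\Gamma\!\left(a-\tfrac j2\right).\tag{3}$$

If $G$ is a real $k\times N$ Gaussian matrix, $G^TG$ has the Wishart distribution ${\cal W}_N(k)$. For $k\ge N$ its density is $(\det W)^{k/2-h}e^{-{\rm tr}W}/\Gamma_N(k/2)$. We shall also use the following.

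**(a)** For rotation-invariant integrands, $dW=c_N\Delta(w)\,d^Nw$ in terms of the ordered eigenvalues. Here $\Delta(w)=\prod_{i<j}(w_j-w_i)$, $c_2=\pi$ and $c_3=2\pi^2$.

**(b)** If $B_n\sim{\cal W}_n(n+1)$ and $V$ is a fixed $n\times N$ matrix with orthonormal columns, then $(V^TB_n^{-1}V)^{-1}\sim{\cal W}_N(N+1)$.

**(c)** If $W\sim{\cal W}_N(k)$, then

$$W=\begin{pmatrix}S+gg^T&\sqrt s\,g\\ \sqrt s\,g^T&s\end{pmatrix},$$

where $S\sim{\cal W}_{N-1}(k-1)$, $g$ is a real Gaussian vector, and $s$ is a Gamma variable of shape $k/2$. The three are independent.

## 3. From the Complex See-Saw to Real Matrices

Let $D={\rm diag}(1/M_1,\dots,1/M_n)$, where the $M_a$ are the heavy masses. Let $G$, $H$ and $H'$ be independent real Gaussian matrices of sizes $n\times N$, $n\times(N+1)$ and $N\times(N+1)$.

*For all $N$, $n$, $M$ and $\xi$, the light masses have the same joint distribution as the singular values of*

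$$R=2\,G^TDH+\xi H' .\tag{4}$$

To prove this we compare two spaces, both with scalar product $(A,A')={\rm Re\,tr}A^\dagger A'$:

- $V_1$, the complex symmetric $N\times N$ matrices, transforming as $A\to U^TAU$ with $U$ unitary;
- $V_2$, the real $N\times(N+1)$ matrices, transforming as $A\to OAO'$ with $O$ and $O'$ orthogonal.

In each space every orbit contains a real diagonal matrix $\sigma$ of singular values. The volume elements [4,13] are proportional to the same expression,

$$J(\sigma)\,d^N\sigma,\qquad J(\sigma)=\prod_i|\sigma_i|\prod_{i<j}|\sigma_i^2-\sigma_j^2| .\tag{5}$$

For real diagonal $a$, let $\Phi_j(a,\sigma)$ be the average of $e^{(a,A)}$ over the orbit of $\sigma$ in $V_j$. We first show that $\Phi_1=\Phi_2$. This is known from the theory of matrix Bessel functions [14], but a direct proof is short.

A symmetric polynomial $f$ in the $\sigma_i^2$ defines an invariant polynomial on each space. The real diagonal matrices are orthogonal to the orbits, which generically have codimension $N$. Hence, on invariant functions, the Laplacian is $\nabla^2=J^{-1}\sum_i\partial_iJ\partial_i$ in both spaces.

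For Gaussian $A$, the expectation ${\bf E}f(\sigma+A)=(e^{\nabla^2/4}f)(\sigma)$ is a finite sum, and is therefore the same in $V_1$ and $V_2$. On the other hand, a shift of the integration variable gives

$${\bf E}f(\sigma+A)=e^{-|\sigma|^2}\int f(a)\,\Phi_j(2a,\sigma)\,d\mu(a),\qquad d\mu\propto J(a)e^{-|a|^2}d^Na .\tag{6}$$

So $\Phi_1(2a,\sigma)-\Phi_2(2a,\sigma)$ is orthogonal to every $f$. It is symmetric and even in the $a_i$, and grows at most exponentially. Since polynomials are complete in $L^2(\mu)$, it vanishes. By analyticity the equality also holds for imaginary $a$.

The characteristic function of an invariant random matrix in $V_j$ is ${\bf E}\,\Phi_j(ia,\sigma)$, and it determines the distribution. Now $m_\nu$ is invariant in $V_1$ and $R$ is invariant in $V_2$. Construct an invariant matrix in $V_1$ with the singular values of $R$. As $\Phi_1=\Phi_2$, its characteristic function is ${\bf E}\,e^{i(a,R)}$. It is therefore enough to show that $(a,m_\nu)$ and $(a,R)$ have the same distribution for every real diagonal $a$.

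Condition on $M$, and absorb into $X$ the unitary matrix that brings $M^{-1}$ to the form $D$. Then

$${\rm Re}(m_\nu)_{ii}=2\sum_bD_b\,\frac{{\rm Re}X_{bi}+{\rm Im}X_{bi}}{\sqrt2}\;\frac{{\rm Re}X_{bi}-{\rm Im}X_{bi}}{\sqrt2}+\xi\,{\rm Re}Z_{ii}.\tag{7}$$

The two fractions and ${\rm Re}Z_{ii}$ are independent Gaussian variables of variance $1/2$, like $G_{bi}$, $H_{bi}$ and $H'_{ii}$. The numbers (7) are thus jointly distributed as the $R_{ii}$. This completes the proof.

An analogous equivalence, between real antisymmetric products and complex Wishart products, is discussed in ref. [15].

For given $G$ and $D$, the columns of $R$ are independent Gaussian vectors. Suppose that $n\ge N$ or $\xi>0$. Then the $y_i$ are distributed as the eigenvalues of $Y=RR^T/4$, which has the conditional density

$$p(Y|T)=\frac{(\det T)^h}{\Gamma_N(h)}\,e^{-{\rm tr}\,TY},\qquad T^{-1}=G^TD^2G+\frac{\xi^2}{4}.\tag{8}$$

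The heavy sector enters only through $T$, whose distribution is rotation invariant.

We now specialize to standard anarchy with $n\ge N$. By eq. (5), the $M_a^2$ are distributed as the eigenvalues of $B_n\sim{\cal W}_n(n+1)$. Since $G$ is $O(n)$ invariant, we may replace $D^2$ by $B_n^{-1}$. Writing $G=VW^{1/2}$ and using (b), we find

$$T=W^{-1/2}BW^{-1/2},\qquad W\sim{\cal W}_N(n),\quad B\sim{\cal W}_N(N+1),\tag{9}$$

with $W$ and $B$ independent. Given $W$, the density of $T$ is $(\det W)^he^{-{\rm tr}WT}/\Gamma_N(h)$. Using eq. (3) to integrate over $W$, or instead over $T$, we obtain

$$p(T)=\frac{\Gamma_N(n/2+h)}{\Gamma_N(h)\Gamma_N(n/2)}\det(1+T)^{-n/2-h},\tag{10}$$

$$p(Y|W)=\frac{\Gamma_N(2h)}{\Gamma_N(h)^2}\,\frac{(\det W)^h}{\det(W+Y)^{2h}} .\tag{11}$$

## 4. The Ratio of the Oscillation Frequencies

Take $N=3$. The ratio $r$ is the only measured property of the spectrum that does not depend on the unknown overall scale.

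*For standard anarchy with $n\ge3$,*

$$P(r>x)=\int_1^\infty\omega_n(c)\,K(x,c)\,dc ,\tag{12}$$

*where*

$$K(x,c)=\frac{\kappa^2\left[(4+3\kappa^2)Q-5\kappa^2\right]}{2\,Q^{7/2}},\qquad \kappa=\frac{1-x}{1+x},\qquad Q=\kappa^2+(1-\kappa^2)c^2,\tag{13}$$

$$\omega_n(c)=6n(n^2-1)\int_0^\infty\!\!d\rho\int_0^\infty\!\!du\;\frac{\rho^2\,(1+2c\rho+\rho^2)^{-(n+3)/2}\,(1+2c\rho u)^{1-n/2}}{(1+u)^3\sqrt{(1+u)^2+2c\rho u(1+u)+\rho^2u^2}} .\tag{14}$$

*For any other heavy sector covered by eq. (8), eq. (12) holds with $\omega_n(c)\,dc$ replaced by another probability measure.*

We start from eq. (8), fact (a) and $\Gamma_3(2)=\pi^2/2$. By the invariance of the distribution of $T$, the density of the ordered $y_i$ is

$$4\,\Delta(y)\;{\bf E}\left[(\det T)^2\,e^{-\sum_iT_{ii}y_i}\right].\tag{15}$$

Following Edelman's treatment of the smallest Wishart eigenvalue [16], we shift by $y_1$. With $\delta_i=y_i-y_1$ we have $\Delta(y)=\delta_2\delta_3(\delta_3-\delta_2)$, and the integral over $y_1$ gives $1/{\rm tr}\,T$. By (a), $\delta_2$ and $\delta_3$ are then the eigenvalues of a $2\times2$ matrix $Y'>0$ with density

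$$\frac4\pi\,\det Y'\;{\bf E}\left[\frac{(\det T)^2}{{\rm tr}\,T}\,e^{-{\rm tr}\,T'Y'}\right],\tag{16}$$

where $T'$ is the 23 block of $T$. The integral of $\det Y'e^{-{\rm tr}T'Y'}$ over all $Y'>0$ is $(3\pi/4)(\det T')^{-5/2}$. Hence

$$P(r>x)={\bf E}\left[\frac{3(\det T)^2}{{\rm tr}\,T\,(\det T')^{5/2}}\;K\right],\tag{17}$$

where $K$ is the fraction of that integral coming from $\delta_2/\delta_3>x$.

To compute $K$, expand $Y'=a_0+\vec a\cdot\vec\tau$ and $T'=t_0-\vec t\cdot\vec\tau$ on the two real Pauli matrices. The condition $\delta_2/\delta_3>x$ becomes $|\vec a|<\kappa a_0$, and

$$\int_{|\vec a|<\kappa a_0}e^{-2(t_0a_0-\vec t\cdot\vec a)}\,da_0\,d^2a=\frac{\pi\kappa^2}{4\,Q^{3/2}},\qquad Q=t_0^2-\kappa^2\vec t^{\,2}.\tag{18}$$

The factor $\det Y'$ is inserted by applying $(\partial_{t_0}^2-\nabla_t^2)/4$, and

$$(\partial_{t_0}^2-\nabla_t^2)\,Q^{-3/2}=(9\kappa^2-3)\,Q^{-5/2}+15(1-\kappa^2)\,t_0^2\,Q^{-7/2}.\tag{19}$$

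The fraction $K$ is unchanged by a rescaling of $T'$. We can therefore put $t_0=c$ and $\vec t^{\,2}=c^2-1$, where $c={\rm tr}\,T'/(2\sqrt{\det T'})$. Dividing by the value at $\kappa=1$ gives eq. (13).

Since $K(0,c)=1$, the weight in eq. (17) defines a probability measure for $c$. This proves the statement for a general heavy sector.

For standard anarchy we compute this measure from eq. (10). Put $b=n/2+2$, and parametrize $T$ by $T'$, $(T_{21},T_{31})^T=T'^{1/2}g$ and $T_{11}=\sigma+g^2$. Then

$$dT=(\det T')^{1/2}dT'\,d^2g\,d\sigma,\qquad\det T=\sigma\det T',$$

$$\det(1+T)=\det(1+T')\left[1+\sigma+g^T(1+T')^{-1}g\right].$$

The powers of $\det T'$ cancel in eq. (17). What remains is $\det(1+T')^{-b}$ times

$$\int\frac{\sigma^2\,d\sigma\,d^2g}{[1+\sigma+g^T(1+T')^{-1}g]^b\,({\rm tr}T'+\sigma+g^2)}=\frac{2\pi\Gamma(b-3)}{\Gamma(b)}\int_0^\infty\frac{(1+u\,{\rm tr}T')^{3-b}}{(1+u)^3}\sqrt{\frac{\det(1+T')}{\det(1+u+uT')}}\;du .\tag{20}$$

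To obtain the right-hand side, exponentiate the two denominators with Schwinger parameters $s$ and $su$, and integrate over $\sigma$, $g$ and $s$.

Finally, set $\det T'=\rho^2$ and ${\rm tr}T'=2c\rho$, so that $dT'=4\pi\rho^2d\rho\,dc$. The constants combine into

$$\frac{24\pi^2\,\Gamma_3(b)\,\Gamma(b-3)}{\Gamma_3(2)\,\Gamma_3(b-2)\,\Gamma(b)}=6n(n^2-1),$$

and eq. (14) follows.

Two bounds hold for every heavy sector. First, $Q\ge1$ increases with $c$, and $\partial K/\partial Q$ has the sign of $7\kappa^2-(4+3\kappa^2)Q\le0$. Thus $K(x,c)\le K(x,1)$, that is,

$$P(r<x)\ \ge\ \frac{16x^2}{(1+x)^4}.\tag{21}$$

Equality holds for the pure type II see-saw, where $T\propto1$. At $x=1/2$ the right-hand side is $64/81$, which agrees with the 79.0% found for type II in ref. [11].

The second bound concerns the lightest mass. Write $y_i=s(z+\hat y_i)$, with

$$\hat y=\frac{(0,\,3r,\,3)}{1+r},\qquad z=\frac{3m_1^2}{m_2^2+m_3^2-2m_1^2}.$$

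At fixed $r$ we have $\Delta(y)\,d^3y\propto s^5ds\,dz$. Integrating eq. (15) over $s$ shows that the density of $z$ is a positive mixture, over $T$, of the functions $\langle(z+a)^{-6}\rangle$. Here $a={\rm tr}(TO\hat yO^T)/{\rm tr}T>0$, and the brackets denote the average over $O\in O(3)$, so that $\langle a\rangle=1$.

By Jensen's inequality, $\bar a=\langle a^{-5}\rangle^{-1/5}\le1$. Minkowski's inequality for a negative exponent then gives

$$\langle(z_0+a)^{-5}\rangle\le(z_0+\bar a)^{-5}\le(1+z_0)^{-5}\langle a^{-5}\rangle .$$

Therefore

$$P(z>z_0\,|\,r)\le(1+z_0)^{-5},\tag{22}$$

again with equality for pure type II.

We now fix the free overall scale from Table 1, which amounts to a prior flat in its logarithm. For the normal hierarchy, $m_1<27$ meV and $\sum_im_i<0.112$ eV with probability at least 95%, whatever the number and masses of the RH neutrinos. For the inverse hierarchy the limits are 37 meV and 0.162 eV.

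## 5. The Distribution of Each Mass

In this section we assume standard anarchy with $n\ge N$. The lightest mass satisfies $y_1>t$ exactly when $Y-t>0$. Shift $Y\to Y+t$ in eq. (11), and use the normalization of that density with $W$ replaced by $W+t$. The heaviest mass is treated in the same way, because $Y^{-1}$ has the density (11) with $W$ replaced by $W^{-1}$. The results are

$$P(y_1>t)={\bf E}\left[\frac{\det W}{\det(W+t)}\right]^h,\qquad P(y_N<t)={\bf E}\left[\frac{t^N}{\det(W+t)}\right]^h .\tag{23}$$

*For three light neutrinos these averages reduce to*

$$P(y_1>t)=C_n\,I_{n/2}(t),\qquad P(y_3<t)=C_n\,t^6\,I_{n/2-2}(t),\qquad C_n=\frac{2^{n-1}}{\Gamma(n-1)\Gamma(n/2-1)},\tag{24}$$

*where*

$$I_a=2({\cal A}_2{\cal B}_2-{\cal A}_1{\cal B}_3),\qquad{\cal A}_k=\int_0^\infty\frac{w^ae^{-w}\,dw}{(w+t)^k},\qquad{\cal B}_k=\int_0^\infty\frac{w^{2a+1}e^{-2w}\,dw}{(w+t)^k}.\tag{25}$$

Indeed, by (a), eq. (24) holds with $C_n=2\pi^2/\Gamma_3(n/2)$ and

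$$I_a=\int_{0<w_1<w_2<w_3}\Delta(w)\prod_i\phi_1(w_i)\,dw_i,\qquad\phi_1=\frac{w^ae^{-w}}{(w+t)^2}.$$

As in the construction of skew-orthogonal polynomials [17], we look for a total derivative. The function $\psi=w^{a+1}e^{-w}/(w+t)$ vanishes at both ends of the range, and $\phi_3=-\psi'$ equals $\phi_1$ times a monic quadratic polynomial. With $\phi_2=(w+t)\phi_1$, the integrand is $\det[\phi_j(w_i)]$.

De Bruijn's formula [18] now gives

$$I_a=\mu_1\alpha_{23}-\mu_2\alpha_{13}+\mu_3\alpha_{12},$$

where $\mu_j=\int\phi_j$ and $\alpha_{jk}=\iint{\rm sgn}(w'-w)\,\phi_j(w)\phi_k(w')$. Here $\mu_3=0$ and $\alpha_{j3}=2\int\phi_j\psi$, which yields eq. (25).

For three RH neutrinos we introduce

$${\cal E}=\sqrt{\pi/t}\;e^t\,{\rm erfc}\sqrt t,\qquad{\cal F}=e^{2t}E_1(2t),$$

where $E_1$ is the exponential integral. These functions obey ${\cal E}'=(1-\frac1{2t}){\cal E}-\frac1t$ and ${\cal F}'=2{\cal F}-\frac1t$. For $a=-1/2$ we have ${\cal A}_1=\sqrt\pi\,{\cal E}$ and ${\cal B}_1={\cal F}$. For $a=3/2$, polynomial division gives

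$${\cal A}_1=\sqrt\pi\left(\tfrac12-t+t^2{\cal E}\right),\qquad{\cal B}_1=\tfrac38-\tfrac t4+\tfrac{t^2}4-\tfrac{t^3}2+t^4{\cal F}.$$

The other integrals are ${\cal A}_2=-{\cal A}_1'$, ${\cal B}_2=-{\cal B}_1'$ and ${\cal B}_3={\cal B}_1''/2$. With $C_3=4/\sqrt\pi$ and $t=m^2/4$ we arrive at

$$P(m_3<m)=8t^4\left[1-t\,{\cal F}\,(2+{\cal E})\right],\tag{26}$$

$$\begin{aligned}P(m_1>m)={}&1+6t+10t^2-4t^3-t(3-2t+2t^2-4t^3)\,{\cal E}\\&-8t^2(3+2t-t^2)\,{\cal F}-8t^5\,{\cal E}{\cal F}.\end{aligned}\tag{27}$$

Ref. [11] quotes the numerical medians 6.55 for $m_3$ and 0.26 for $m_1$. At these values eqs. (26) and (27) give 0.50 and 0.49.

Near the origin, eq. (27) becomes

$$P(m_1>m)=1-\frac{3\sqrt\pi}{2}\,m+3m^2+O(m^3).\tag{28}$$

The density of $m_1$ therefore starts from the positive value $3\sqrt\pi/2$ and initially decreases. Ref. [10] concluded that the density vanishes at zero mass for $N\ge2$. Eq. (28) shows that this is not correct for three generations.

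The coefficient in eq. (28) can be checked directly in the complex model. The smallest eigenvalue $\lambda$ of $X^\dagger X$ is exponentially distributed with mean $1/3$ [16]. When $\lambda$ is small, $m_1\simeq\lambda/|M_{11}|$ in a suitable basis, and ${\bf E}|M_{11}|=\sqrt\pi/2$.

We turn to the middle mass. Let $\rho_k$ be the density of $y_k$.

*One has $\rho_2=\rho_1+\rho_3-\rho_{alt}$, where*

$$\rho_{alt}(t)=\frac{3}{2\Gamma(n/2)}\int_0^\infty\!ds\,e^{-s}\int_0^s\!dw\,w^{n/2}\left[\frac{(n-1)(n-2-3t)}{(w+t)^{3/2}(s+t)^{5/2}}+\frac{t\,(4t-3n+3)}{(w+t)^{5/2}(s+t)^{3/2}}\right].\tag{29}$$

When $y_k=t$, the product $\prod_{j\ne k}(y_j-t)$ has the sign $(-1)^{k-1}$. In the alternating sum $\rho_{alt}=\rho_1-\rho_2+\rho_3$ the absolute values in the Vandermonde factor therefore disappear. By (a),

$$\rho_{alt}(t)=2\pi\int_{Y'>0}\det(Y'-t)\;{\bf E}\,p(Y'\oplus t\,|\,W)\,dY' ,\tag{30}$$

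with $Y'$ a $2\times2$ matrix.

Decompose $W$ as in (c). Then $\det W=s\det S$ and $\det(W+Y'\oplus t)=(s+t)\det(Y'+C)$, where $C=S+\tau gg^T$ and $\tau=t/(s+t)$. Put $Y'=C^{1/2}UC^{1/2}$. The integrals of $1$, $\det U$ and ${\rm tr}\,U$ against $\det(1+U)^{-4}dU$ are $\pi/30$, $\pi/30$ and $\pi/10$. The constant in eq. (11) is $90/\pi^2$, and so

$$\rho_{alt}=6\,{\bf E}\left[\frac{s^2(\det S)^2}{(s+t)^4}\;\frac{\det C-\frac32t\,{\rm tr}\,C+t^2}{(\det C)^{5/2}}\right].\tag{31}$$

Rotate $g$ onto the first axis and apply (c) to $S$. This gives

$$\det S=\alpha\beta,\qquad\det C=\alpha L,\qquad{\rm tr}\,C=\alpha+\zeta^2+L,\qquad L=\beta+\tau\gamma .$$

Here $\alpha$, $\beta$ and $\gamma=g^2$ are Gamma variables of shapes $(n-1)/2$, $n/2-1$ and $1$, while $\zeta$ is Gaussian. They are all independent. Averaging over $\alpha$ and $\zeta$,

$$\rho_{alt}=\frac{6\,\Gamma(n/2-1)}{\Gamma((n-1)/2)}\,{\bf E}\left[\frac{s^2\beta^2}{(s+t)^4}\left(\frac{n-2-3t}{2L^{3/2}}+\frac{t(4t-3n+3)}{4L^{5/2}}\right)\right].\tag{32}$$

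We substitute $\beta=\lambda w/s$ and $\gamma=\lambda(1-w/s)$, so that $L=\lambda(w+t)/(s+t)$. The integral over $\lambda$ then gives eq. (29).

Finally, consider the entry $m_{ee}$ probed by neutrinoless double beta decay. It depends on only one column of $X$, so it is itself a see-saw with $N=1$. Eq. (23) gives, for every $n\ge1$,

$$P(|m_{ee}|>m)=\frac1{\Gamma(n/2)}\int_0^\infty\frac{w^{n/2}e^{-w}}{w+t}\,dw .\tag{33}$$

For $n=3$ this equals $1-2t+2t^2{\cal E}$. For $n=1$ it reproduces the one-generation result of ref. [10].

## 6. Two Right-Handed Neutrinos

For $N=3$ and $n=2$ one neutrino is massless. In standard anarchy, eq. (4) shows that the two nonzero $y_i$ are the eigenvalues of $B^{-1/2}A'B^{-1/2}A$. The matrices $A=GG^T\sim{\cal W}_2(3)$, $A'=HH^T\sim{\cal W}_2(4)$ and $B\sim{\cal W}_2(3)$ are independent.

The matrix $B^{-1/2}A'B^{-1/2}$ has the same eigenvalues as $A'^{1/2}B^{-1}A'^{1/2}$. Comparing with eqs. (8) and (9), we see that the nonzero masses are distributed as in the see-saw with $N=2$ and $n=4$.

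We solve this case together with $N=n=2$, by putting $N=2$ and $n=2k-2$ with $k=2,3$. For the two masses $m$ and $m'$, define $\eta=\frac12(m/m'+m'/m)$.

*The distribution of the mass ratio is*

$$P(\eta>x)=P_k(x)=k(k+1)\int_0^1v\left(\frac{1-v^2}{1+xv}\right)^{k-1}dv,\qquad x\ge1.\tag{34}$$

Write $Y=\lambda\hat Y$ and $T=\rho\hat T$ with $\det\hat Y=\det\hat T=1$. The matrices $\hat Y$ and $\hat T$ are points on the unit hyperboloid of three-dimensional Minkowski space, and $\eta={\rm tr}\,\hat Y/2$. The volume element is $dY\propto\lambda^2d\lambda\,d\eta\,d\varphi$, and similarly for $T$.

In the product of eqs. (8) and (10), the $\lambda$ integral gives $(\rho\,{\rm tr}\,\hat T\hat Y)^{-3}$. With $c={\rm tr}\,\hat T/2$, the $\rho$ integral is then

$$\int_0^\infty\rho^2(1+2c\rho+\rho^2)^{-k-1/2}d\rho\ \propto\ (1+c)^{-k},\qquad k=2,3 .$$

This follows by differentiating $\int_0^\infty(1+2c\rho+\rho^2)^{-3/2}d\rho=1/(1+c)$ once or twice. For $k=2$ one also substitutes $\rho\to1/\rho$.

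The density of $\eta$ is thus proportional to

$$\int\frac{d\hat T}{(1+\hat T\cdot e)^{k}\,(\hat T\cdot e')^{3}}\ \propto\ \int_0^\infty\frac{\beta^2\,d\beta}{\ell\,(1+\ell)^{k+2}},\qquad\ell^2=1+2\beta\eta+\beta^2 .\tag{35}$$

Here $e$ and $e'$ are unit timelike vectors with $e\cdot e'=\eta$. We have combined the denominators with a Feynman parameter $\beta$ and integrated in the rest frame of $e+\beta e'$.

The variable $v=\beta/(1+\ell)$ runs from 0 to 1 and satisfies

$$1+\ell=\frac{2(1+\eta v)}{1-v^2},\qquad\frac{d\beta}{\ell}=\frac{2\,dv}{1-v^2}.$$

The density is therefore proportional to $\int_0^1v^2(1-v^2)^{k-1}(1+\eta v)^{-k}dv$. Integrating over $\eta>x$ and normalizing at $x=1$ gives eq. (34).

For the minimal see-saw we have $k=3$ and $r=m_2^2/m_3^2$. Evaluating the integral,

$$P(r<r_0)=\frac{12(x^2-1)(x^2-5)}{x^6}\ln(1+x)-\frac{21}{x^2}+\frac{52}{x^3}+\frac{30}{x^4}-\frac{60}{x^5},\qquad x=\frac{1+r_0}{2\sqrt{r_0}} .\tag{36}$$

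The normal hierarchy corresponds to $r_0=1/2$ and has probability $0.968$. The measured value $r_0=0.0296$ gives $0.45$. The observed ratio of frequencies thus lies almost at the median of the anarchical prediction.

## 7. Models with Some Flavour Symmetry

The same formulae apply when a symmetry restricts the couplings and the remaining ones are random.

Consider first Froggatt–Nielsen models [19] with non-negative charges, which include several of the variants of anarchy reviewed in ref. [2]. The RH charges cancel in the see-saw formula. One is left with $m_\nu=\Lambda m'\Lambda$, where $\Lambda$ is diagonal and $m'$ is anarchical. By eq. (5) and fact (a), the density of the complex matrix $m'$ is proportional to ${\bf E}\,p(Y|W)$, evaluated at $Y={\rm diag}(m_i'^2/4)$. This single function gives the likelihood of the neutrino mass matrix for all such charge assignments.

Next, suppose that a residual $Z_2$, such as the one generated by $S$ in $A_4$, splits both the doublets and the three singlets into $2+1$. The see-saw is then block diagonal. If all the allowed couplings are Gaussian, the blocks are independent, with $N=n=2$ and $N=n=1$. The mass ratio in the larger block follows

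$$P_2(x)=\frac4x+\frac3{x^2}-\frac6{x^3}-\frac{6(x^2-1)}{x^4}\ln(1+x).\tag{37}$$

The observed $1/\sqrt r\simeq5.8$ corresponds to $x\simeq3$, and a ratio at least this large has probability $P_2(3)=0.62$. Ref. [2] notes that the minimal $A_4$ model needs some tuning to make $r$ small. Eq. (37) shows that, with generic couplings, a residual $Z_2$ typically produces a mass ratio of the required size.

## 8. Conclusion

As far as the light masses are concerned, the complex see-saw with Gaussian Yukawa couplings is equivalent to the real product (4), for any heavy sector. This equivalence gives exact expressions for the distributions of the mass observables of anarchy. For three generations, the lightest and heaviest masses and $|m_{ee}|$ are known in closed form. The middle mass requires a double integral, and $r$ a triple integral of an algebraic function. With two RH neutrinos the distribution of $r$ is elementary. The bounds (21) and (22) do not depend on the heavy sector and are attained by the type II see-saw.

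Some limitations remain. We have worked at tree level, and the Gaussian measure is an assumption that goes beyond basis independence. The proof uses complex couplings, so the CP-conserving ensemble is not covered. For $n=3$, eq. (12) expresses the probability of the normal hierarchy exactly, but we have not reduced it to closed form or evaluated it numerically; ref. [11] finds 95.8%.

The coming measurements of the hierarchy and of the absolute mass scale will test these distributions directly. In particular, a lightest mass well above the limits of Section 4 would disfavour all the models of eq. (1) at once.
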